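\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\barPh}{\overline{\Phi}}
\newcommand{\cD}{\mathcal{D}}

\title[Least favourable Gaussian dependence at fixed levels]
{Least favourable Gaussian dependence for heavy-tailed combination tests at fixed levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heavy-tailed combination tests are meant for $p$-values whose correlation is unknown, but their usual cutoffs fail at ordinary levels when the number $K$ of $p$-values is large. We determine the cutoff that is needed. For one-sided Gaussian $p$-values and every level $\alpha\le1/2$, the largest upper $\alpha$-quantile of $\sum_iw_i/p_i$, over all correlation matrices and all weights, is asymptotic to $C_\alpha\log(K/\alpha)$. The constant is explicit; for example $C_{0.05}=3.40$, whereas arbitrary dependence requires $20$. Equicorrelation of order $1/\log K$ is least favourable at each fixed level, and equicorrelation remains least favourable under an upper bound of that order on the correlations. We also give a finite-sample critical value that is valid for every correlation matrix and attains this asymptotic optimum. The results are sharp for the harmonic mean, half-Cauchy and truncated Cauchy tests. For the original signed Cauchy test the critical value is valid, and asymptotically within $2.6\%$ of the best possible one at level $0.05$. The main tool is an isoperimetric inequality for level sets of Gaussian mixture likelihood ratios. It gives the exact worst-case quantile, over all dimensions and correlation matrices, for every score that is a positive mixture of increasing exponentials.
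\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Cauchy combination test (CCT) \cite{LX20} and the harmonic mean $p$-value \cite{Wil19} average scores that behave like $1/p$ near zero. Their appeal is that the user need not know how the component tests are correlated. The supporting theorems let the level tend to zero. Ota \cite{Ota26} examined what happens if the level is fixed and $K$ grows. In the equicorrelated Gaussian model he found that a common correlation of order $1/\log K$ already moves the CCT statistic by a random amount of order $\log K$, and he proposed a corrected reference law for weaker correlations.

A correction derived in one model protects the user only if other correlation matrices are no worse. This leads to the question studied here. At a given level, what is the smallest critical value that is valid for \emph{all} Gaussian correlation matrices, and which matrix forces it? The competitors include models with many factors, negative correlations, nested blocks and singular covariance. The statistic has no tractable law in this generality. Comparisons in convex order do not settle the question either, because they do not order quantiles.

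We show that one common factor is the worst case. The proof does not classify correlation matrices or compute their limit laws. It rests on an exact, dimension-free inequality.

\subsection{Main contributions}
Write $z=\barPh^{-1}(\alpha)$ and
\begin{equation}\label{eq:C}
 C_\alpha=\sup_{\theta>0}\ \frac{2}{\theta^2}\int_0^\theta s\,e^{zs-s^2/2}\,ds .
\end{equation}
Our main statistical result, Theorem~\ref{thm:sharp}, says that the smallest critical value for $\sum_iw_i/p_i$ that is valid under all Gaussian correlation matrices and weights equals
\[
 (1+o(1))\,C_\alpha\log(K/\alpha).
\]
This holds at every fixed $\alpha\le1/2$, and in fact uniformly as $K/\alpha\to\infty$. Equicorrelated matrices attain it. Theorem~\ref{thm:finite} gives an explicit critical value with this asymptotic behaviour that is valid for every finite $K$. Theorem~\ref{thm:slepian} solves the same extremal problem when all correlations are at most $c/\log K$.

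Behind these results is Theorem~\ref{thm:onefactor}. For scores that are positive mixtures of increasing exponentials, it bounds each upper quantile of the sum of scores by a one-factor expression. The bound has no error term and cannot be improved. We deduce it from an inequality for level sets of Gaussian mixtures (Theorem~\ref{thm:level}), which appears to be new, and from Ehrhard's inequality.

The sharp results extend to all scores asymptotic to a multiple of $1/p$ and bounded away from $p=0$. Two cases are not completely resolved. For the signed Cauchy score, and for two-sided $p$-values, we prove finite-sample validity but only bracket the optimal fixed-level constant. For the signed score the bracket is narrow: its ends differ by $2.6\%$ at $\alpha=0.05$ and by less than $0.3\%$ at $\alpha=0.01$.

\subsection{Related work}
Validity of heavy-tailed combinations as $\alpha\downarrow0$ is studied in \cite{LX20,GJW25,CGSS25}, and second-order terms in \cite{Liu26}. These results fix the joint law or restrict its growth with $K$. Under completely arbitrary dependence, the harmonic mean needs a critical value asymptotic to $\alpha^{-1}\log K$ \cite{VW20}. Between these two settings, Tian et al.\ \cite{TCKGR23} calibrate generalized means within the equicorrelated Gaussian family. The closest work is \cite{Ota26}. The scale $1/\log K$, and the signed version of the integral in \eqref{eq:C}, come from its equicorrelated limit theorem. What we add is the matching bound over all correlation matrices.

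On the probabilistic side, the closest result is that of Gozlan, Madiman, Roberto and Samson \cite{GMRS17}, who also credit van Handel. They use Ehrhard's inequality \cite{Ehr83} to show that the upper $\alpha$-quantile of a log-convex function of a Gaussian vector is at most $e^{z^2/2}$ times its mean. Combined with our Lemma~\ref{lem:majorant}, this would give the constant $e^{z^2/2}$ in place of $C_\alpha$. That constant is too large at every $\alpha<1/2$, by a factor that diverges as $\alpha\downarrow0$. Convexity of acceptance regions is also used by Wei \cite{Wei26} to bound the size of the Gaussian Simes test.

Our proof of Theorem~\ref{thm:level} follows the isoperimetric profile along the heat flow. This device comes from the semigroup and martingale proofs of Bobkov's inequality \cite{BL96,CHL97,BM00}, and the closing maximum principle resembles that of \cite{Bor03}. The additional ingredient is the gradient identity \eqref{eq:grad}, which holds for level sets of a mixture.

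\subsection{Notation}
The standard normal density, distribution function and upper tail are $\ph$, $\Phi$ and $\barPh$. We write $R=\barPh/\ph$ for the Mills ratio, $I=\ph\circ\Phi^{-1}$ for the Gaussian isoperimetric profile, and $\gamma$ for standard Gaussian measure on $\R^d$. The upper quantile of $Y$ is $q_\alpha(Y)=\inf\{t:\Pbb(Y>t)\le\alpha\}$. Throughout, $\alpha\in(0,1/2]$ and $z=\barPh^{-1}(\alpha)\ge0$.

\subsection{Organization}
Section~\ref{sec:setup} states the worst-case problem and Section~\ref{sec:onefactor} gives the two exact inequalities. Section~\ref{sec:calibration} calibrates the harmonic mean. Section~\ref{sec:other} treats Cauchy-type scores and two-sided $p$-values. Section~\ref{sec:numerics} lists numerical values and Section~\ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{Setup and the worst-case problem}\label{sec:setup}

Let $Z\sim N(0,\Sigma)$, where $\Sigma$ is any $K\times K$ correlation matrix, possibly singular. We write $Z_i=\langle u_i,G\rangle$, with unit vectors $u_i\in\R^d$ and $G\sim\gamma$. For positive weights $w_i$ with sum one, put
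\[
 p_i=\barPh(Z_i),\qquad H=\sum_{i=1}^K\frac{w_i}{p_i},\qquad
 Q(K,\alpha)=\sup_{\Sigma,\,w}\ q_\alpha(H).
\]
Thus $1/H$ is the harmonic mean $p$-value. The test $\{H>t\}$ has level $\alpha$ for all $\Sigma$ and $w$ exactly when $t\ge Q(K,\alpha)$.

The \emph{equicorrelated model} with correlation $\rho=r^2\in[0,1]$ has equal weights and
\begin{equation}\label{eq:equi}
 Z_i=rV+\sqrt{1-r^2}\,\varepsilon_i ,
\end{equation}
where $V,\varepsilon_1,\varepsilon_2,\dots$ are independent standard normal variables. Let $Q^{\rm eq}(K,\alpha)$ be the supremum of $q_\alpha(H)$ over these models.

For $v\in\R$, define
\[
 g_v(s)=e^{vs-s^2/2}=\frac{\ph(v-s)}{\ph(v)},\qquad
 F_v(\theta)=\frac2{\theta^2}\int_0^\theta s\,g_v(s)\,ds,\qquad F_v(0)=1 .
\]
Then $C_\alpha=\max_{\theta\ge0}F_z(\theta)$. We denote a maximiser by $\theta_\alpha$.

\section{A one-factor bound for quantiles}\label{sec:onefactor}

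\subsection{Level sets of Gaussian mixtures}
The first result compares the isoperimetric profile of a likelihood-ratio acceptance region under the null with its average under the alternatives.

\begin{theorem}[Level-set inequality]\label{thm:level}
Let $m$ be a finite positive measure on $\R^d$ with compact support, and let
\[
 \Lambda(x)=\int e^{\langle\vartheta,x\rangle-|\vartheta|^2/2}\,m(d\vartheta).
\]
If $A=\{\Lambda\le q\}$ satisfies $0<\gamma(A)<1$, then
\begin{equation}\label{eq:level}
 q\,I\big(\gamma(A)\big)\le\int I\big(\gamma(A-\vartheta)\big)\,m(d\vartheta).
\end{equation}
\end{theorem}

If $m$ is carried by a ray from the origin, then $A$ is a half-space and equality holds. Note the direction of \eqref{eq:level}: concavity of $I$ would bound its right side from above, whereas we need a bound from below.

\subsection{Exact worst-case quantiles}
Call $h$ an \emph{exponential-mixture score} if, for a finite positive measure $m$ on $[0,\infty)$,
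\[
 h(x)=\int e^{\lambda x-\lambda^2/2}\,m(d\lambda).
\]
In the model \eqref{eq:equi}, such a score satisfies
\begin{equation}\label{eq:cond}
 \E[h(Z_i)\mid V=v]=\int g_v(r\lambda)\,m(d\lambda).
\end{equation}

\begin{theorem}[One-factor bound]\label{thm:onefactor}
Let $h_1,\dots,h_K$ be exponential-mixture scores with measures $m_1,\dots,m_K$. For every correlation matrix and every $\alpha\in(0,1/2]$,
\[
 q_\alpha\Big(\sum_{i=1}^Kh_i(Z_i)\Big)\le\sum_{i=1}^K\ \max_{0\le r\le1}\int g_z(r\lambda)\,m_i(d\lambda).
\]
\end{theorem}

By \eqref{eq:cond}, each term on the right is a conditional mean given that a common factor sits at its upper $\alpha$-quantile. Large equicorrelated models therefore attain the bound.

\begin{corollary}\label{cor:exact}
For every exponential-mixture score $h$ and every $\alpha\in(0,1/2]$,
\[
 \sup_{K,\,\Sigma,\,w}\ q_\alpha\Big(\sum_{i=1}^Kw_ih(Z_i)\Big)
 =\max_{0\le r\le1}\E\,h\big(rz+\sqrt{1-r^2}\,\varepsilon_1\big).
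\]
The supremum is approached as $K\to\infty$ in the model \eqref{eq:equi} with a maximising $r$.
\end{corollary}

\section{Calibration under arbitrary correlation}\label{sec:calibration}

\subsection{A finite-sample critical value}
The score $1/\barPh$ has infinite mean, so Theorem~\ref{thm:onefactor} does not apply to it directly. However, a single score above $t/w_i$ already causes rejection at cutoff $t$. It is therefore enough to dominate the score up to that height. The dominating measure is close to $\lambda\,d\lambda$ on $[0,\sqrt{2\log K}]$, which explains the form of \eqref{eq:C}. For $x>0$ and $\delta\ge0$, define
\[
 U_\alpha(x,\delta)=1+\tfrac12C_\alpha(x+\delta)(x+\delta+1)
 +e^{z^2/2}\big\{1+(x+\tfrac12)R(\delta)\big\}.
\]

\begin{theorem}[Validity for every correlation matrix]\label{thm:finite}
Let $t>1$, $\delta\ge0$ and $x_1,\dots,x_K>0$ satisfy
\begin{equation}\label{eq:valid}
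 \barPh(x_i)\le\frac{w_i}{t}\quad(1\le i\le K),\qquad
 \sum_{i=1}^Kw_i\,U_\alpha(x_i,\delta)\le t .
\end{equation}
Then $\Pbb(H>t)\le\alpha$ for every $\Sigma$. In particular,
\begin{equation}\label{eq:allweights}
 U_\alpha\big(\sqrt{2\log(Kt)},\delta\big)\le t\quad\Longrightarrow\quad Q(K,\alpha)\le t .
\end{equation}
\end{theorem}

For equal weights one takes $x_i=\barPh^{-1}\{1/(Kt)\}$ and solves a scalar inequality for $t$. No correlation is estimated. At fixed levels $\delta=0$ suffices; positive $\delta$ is needed only for sharpness as $\alpha\downarrow0$.

\subsection{The sharp constant}

\begin{theorem}[Equicorrelation is least favourable]\label{thm:sharp}
Uniformly over $K\ge1$ and $\alpha\in(0,1/2]$, as $K/\alpha\to\infty$,
\[
 Q(K,\alpha)\sim Q^{\rm eq}(K,\alpha)\sim C_\alpha\log(K/\alpha).
\]
The smallest $t$ given by \eqref{eq:allweights}, optimised over $\delta$, has the same asymptotic value. For fixed $\alpha$, the equicorrelated model with $\rho=\theta_\alpha^2/(2\log K)$ has $q_\alpha(H)\sim C_\alpha\log K$.
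\end{theorem}

We have $1<C_\alpha<1/\alpha$ for $\alpha<1/2$. The constants $1$ and $1/\alpha$ correspond to independence and to arbitrary dependence. Thus a cutoff $a\log K$ is asymptotically valid over all Gaussian copulas if $a>C_\alpha$, and invalid if $a<C_\alpha$. As $\alpha\downarrow0$, one has $C_\alpha\sim1/\{\alpha\log(1/\alpha)\}$ by Lemma~\ref{lem:constants}.

\subsection{An upper bound on the correlations}
The next result identifies the worst case when correlations are known to be small from above. Negative correlations are unrestricted.

\begin{theorem}[Bounded correlations]\label{thm:slepian}
Fix $\alpha\in(0,1/2]$, take equal weights, and let $\rho_K\ge0$ satisfy $\rho_K\log K\to c\in[0,\infty)$. Then
\[
 \frac1{\log K}\,\sup\big\{q_\alpha(H):\ \Sigma_{ij}\le\rho_K\text{ for all }i\ne j\big\}
 \longrightarrow\max_{0\le\theta\le\sqrt{2c}}F_z(\theta).
\]
The limit is unchanged if the supremum is restricted to equicorrelated models.
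\end{theorem}

\section{Cauchy-type scores and two-sided $p$-values}\label{sec:other}

\subsection{Scores with one heavy tail}

\begin{corollary}\label{cor:scores}
Let $\psi:(0,1)\to\R$ be measurable and bounded on $[p_0,1)$ for each $p_0>0$. Suppose that $p\psi(p)\to a\in(0,\infty)$ as $p\downarrow0$. Then the quantile asymptotics of Theorems~\ref{thm:sharp} and~\ref{thm:slepian} hold for $\sum_iw_i\psi(p_i)$, multiplied by $a$.
\end{corollary}

This covers the half-Cauchy score $\cot(\pi p/2)$ of \cite{LMP25} and the truncated Cauchy score $\max\{\cot(\pi p),0\}$ of \cite{CXG25}. Both are at most $a/p$. Hence $at$ is a valid finite-sample critical value for them whenever $t$ satisfies \eqref{eq:valid}.

\subsection{The signed Cauchy statistic}
Let $T=\sum_iw_i\cot(\pi p_i)$ and $C_\alpha^\circ=\sup_{\theta>0}\{F_z(\theta)-F_{-z}(\theta)\}$.

\begin{corollary}\label{cor:cct}
If $t$ satisfies \eqref{eq:valid}, then $\Pbb(T>t/\pi)\le\alpha$ for every $\Sigma$. For fixed $\alpha<1/2$, all limit points of $\pi\sup_{\Sigma,w}q_\alpha(T)/\log K$ lie in $[C_\alpha^\circ,C_\alpha]$, and $C_\alpha-C_\alpha^\circ\le2z^{-4}$.
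\end{corollary}

The relative width of this interval is $O\{\alpha/\log(1/\alpha)\}$.

\subsection{Two-sided $p$-values}
Let $H^{(2)}=\sum_iw_i/\{2\barPh(|Z_i|)\}$.

\begin{corollary}\label{cor:two}
If \eqref{eq:valid} holds with $2\barPh(x_i)$ in place of $\barPh(x_i)$, then $\Pbb(H^{(2)}>t)\le\alpha$ for every $\Sigma$. As $K/\alpha\to\infty$,
\[
 (1-o(1))\,\tfrac12C_{\alpha/2}\le\frac{\sup_{\Sigma,w}q_\alpha(H^{(2)})}{\log(K/\alpha)}\le(1+o(1))\,C_\alpha .
\]
\end{corollary}

The two bounds are asymptotically equal as $\alpha\downarrow0$. As before, $t/\pi$ is then a valid cutoff for the two-sided CCT.

\section{Numerical values}\label{sec:numerics}

The constants are evaluated from the formula
\[
 \int_0^\theta s\ph(s-z)\,ds=z\{\Phi(\theta-z)-\alpha\}+\ph(z)-\ph(\theta-z).
\]
The third column below is the least favourable value of $\rho\log K$.
\[
\begin{array}{lccccc}
\toprule
\alpha&C_\alpha&\theta_\alpha^2/2&C_\alpha^\circ&C_{\alpha/2}/2&1/\alpha\\
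\midrule
0.1&2.09&1.4&1.93&1.70&10\\
0.05&3.40&2.3&3.31&2.87&20\\
0.01&11.92&4.5&11.89&10.58&100\\
\bottomrule
\end{array}
\]

The next table gives critical values for $H$ from \eqref{eq:valid}, with equal weights and $\delta=0$, rounded up to integers. In parentheses is $\alpha^{-1}\sum_{k\le K}1/k$. No smaller cutoff is valid under arbitrary dependence, because $1/H$ is at most the Simes $p$-value and Hommel's bound for the latter is attained \cite{Hom83}.
\[
\begin{array}{lccc}
\toprule
\alpha&K=10^2&K=10^4&K=10^6\\
\midrule
0.05&52\ (104)&76\ (196)&98\ (288)\\
0.01&213\ (519)&296\ (979)&373\ (1439)\\
\bottomrule
\end{array}
\]

\section{Conclusion}\label{sec:conclusion}

For heavy-tailed combinations of one-sided $p$-values with scores bounded below, the equicorrelated model is asymptotically the worst Gaussian model at every level up to one half. The resulting cutoff requires no knowledge of the correlations. At level $0.05$ it is asymptotically about six times smaller than the cutoff for arbitrary dependence.

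Three questions remain. We expect $C_\alpha^\circ$ to be the exact constant for the signed Cauchy statistic at conventional levels, but the Cauchy--Schwarz step in Theorem~\ref{thm:level} needs a positive mixing measure. For two-sided $p$-values we do not know the least favourable matrix at a fixed level. Finally, at fixed $\alpha$ our finite-sample cutoff exceeds $C_\alpha\log K$ by a term of order $\sqrt{\log K}$, which we do not claim to be optimal.

\begin{thebibliography}{TCKGR23}
\bibitem[BL96]{BL96} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996).
\bibitem[BM00]{BM00} F.~Barthe and B.~Maurey. Some remarks on isoperimetry of Gaussian type. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).
\bibitem[Bor03]{Bor03} C.~Borell. The Ehrhard inequality. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003).
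\bibitem[CGSS25]{CGSS25} P.~Chakraborty, F.~R. Guo, K.~Shedden and S.~Stoev. On the universal calibration of heavy-tailed combination tests. arXiv:2509.12066.
\bibitem[CHL97]{CHL97} M.~Capitaine, E.~P. Hsu and M.~Ledoux. Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces. \emph{Electron. Commun. Probab.} 2 (1997).
\bibitem[CXG25]{CXG25} Chen, Xu and Gao. Truncated Cauchy combination test: a robust and powerful $p$-value combination method with arbitrary correlations. arXiv:2506.12489.
\bibitem[Ehr83]{Ehr83} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53 (1983).
\bibitem[GJW25]{GJW25} L.~Gui, Y.~Jiang and J.~Wang. Aggregating dependent signals with heavy-tailed combination tests. arXiv:2310.20460.
\bibitem[GMRS17]{GMRS17} N.~Gozlan, M.~Madiman, C.~Roberto and P.-M. Samson. Deviation inequalities for convex functions motivated by the Talagrand conjecture. arXiv:1706.08688.
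\bibitem[Hom83]{Hom83} G.~Hommel. Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biom. J.} 25 (1983).
\bibitem[Kah85]{Kah85} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).
\bibitem[Liu26]{Liu26} T.~Liu. Copula geometry and second-order calibration of heavily right aggregation. arXiv:2609.29658.
\bibitem[LMP25]{LMP25} T.~Liu, X.-L. Meng and N.~S. Pillai. A heavily right strategy for integrating dependent studies in any dimension. Preprint, 2025.
\bibitem[LX20]{LX20} Y.~Liu and J.~Xie. Cauchy combination test: a powerful test with analytic $p$-value calculation under arbitrary dependency structures. \emph{J. Amer. Statist. Assoc.} 115 (2020).
\bibitem[Ota26]{Ota26} H.~Ota. Fixed-level calibration of the Cauchy combination test. arXiv:2603.22668.
\bibitem[TCKGR23]{TCKGR23} J.~Tian, X.~Chen, E.~Katsevich, J.~Goeman and A.~Ramdas. Large-scale simultaneous inference under dependence. \emph{Scand. J. Stat.} 50 (2023).
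\bibitem[vBE65]{vBE65} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem[VW20]{VW20} V.~Vovk and R.~Wang. Combining $p$-values via averaging. \emph{Biometrika} 107 (2020).
\bibitem[Wei26]{Wei26} Z.~Wei. Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\bibitem[Wil19]{Wil19} D.~J. Wilson. The harmonic mean $p$-value for combining dependent tests. \emph{Proc. Natl. Acad. Sci. USA} 116 (2019).
\end{thebibliography}

\appendix

\section{Auxiliary lemmas}

We use three classical inequalities in the following forms.
\begin{itemize}
\item \emph{Ehrhard} \cite{Ehr83}. For convex $A,B\subset\R^d$ of positive Gaussian measure and $a\in[0,1]$,
\[
 \Phi^{-1}\big(\gamma(aA+(1-a)B)\big)\ge a\,\Phi^{-1}(\gamma(A))+(1-a)\,\Phi^{-1}(\gamma(B)).
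\]
\item \emph{Kahane} \cite{Kah85}. Let $X,Y$ be centred Gaussian vectors with $\E X_iX_j\le\E Y_iY_j$ for all $i,j$. For $a_i\ge0$ and convex $f$ of polynomial growth,
\[
 \E f\Big(\sum_ia_ie^{X_i-\E X_i^2/2}\Big)\le\E f\Big(\sum_ia_ie^{Y_i-\E Y_i^2/2}\Big).
\]
\item \emph{von Bahr--Esseen} \cite{vBE65}. For independent centred $\zeta_i$ and $1\le p\le2$, one has $\E|\sum_i\zeta_i|^p\le2\sum_i\E|\zeta_i|^p$.
\end{itemize}
The function $g_z$ increases on $(-\infty,z]$, decreases on $[z,\infty)$, and has maximum $e^{z^2/2}$. Also, for $r\ge0$,
\begin{equation}\label{eq:scale}
 \int_0^X\lambda\,g_z(r\lambda)\,d\lambda=\tfrac12X^2F_z(rX).
\end{equation}

\begin{lemma}\label{lem:chord}
Let $X>0$, and let $s$ be continuous and convex on $[0,X]$ with $s(0)=0$. There is $r\in[0,s(X)_+/X]$ such that $g_z(s(\lambda))\le g_z(r\lambda)$ for all $\lambda\in[0,X]$.
\end{lemma}

\begin{proof}
If $z=0$, take $r=0$. Let $z>0$, and recall that $s(\lambda)/\lambda$ is nondecreasing. If $s(X)\le z$, take $r=s(X)_+/X$. Then $s(\lambda)\le r\lambda\le z$ on $[0,X]$, which gives the claim.

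Otherwise choose $\lambda_0\in(0,X)$ with $s(\lambda_0)=z$, and take $r=z/\lambda_0\le s(X)/X$. Then $s(\lambda)\le r\lambda\le z$ for $\lambda\le\lambda_0$, and $s(\lambda)\ge r\lambda\ge z$ for $\lambda\ge\lambda_0$. In both ranges $r\lambda$ lies between $s(\lambda)$ and the mode of $g_z$.
\end{proof}

\begin{lemma}\label{lem:constants}
The constant $C_\alpha$ is continuous in $\alpha$, and $F_z$ has a maximiser $\theta_\alpha\ge z$. Moreover:
\begin{enumerate}
\item $1\le C_\alpha\le e^{z^2/2}\le1/(2\alpha)$, and $e^{z^2/2}\le2(1+z)C_\alpha$;
\item $\int_0^\theta g_z(s)\,ds\le C_\alpha\theta$ for all $\theta\ge0$;
\item $C_\alpha\sim2/(\alpha z^2)$ as $\alpha\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F_v(\theta)=2\int_0^1\xi\,g_v(\theta\xi)\,d\xi$. Thus $v\mapsto\sup_\theta F_v(\theta)$ is finite and convex, hence continuous. The function $F_z$ increases on $[0,z]$ and vanishes at infinity, so it has a maximiser in $[z,\infty)$.

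(1) The first chain follows from $F_z(0)=1$, $g_z\le e^{z^2/2}$ and $\barPh(z)\le e^{-z^2/2}/2$. Integrating only over $[z,z+1]$ gives
\[
 F_z(z+1)\ge\frac{2z+1}{(z+1)^2}\,e^{-1/2}e^{z^2/2}\ge\frac{e^{z^2/2}}{2(z+1)} .
\]

(2) This is clear for $z=0$. For $z>0$, the function $f(\theta)=\theta^{-1}\int_0^\theta g_z$ has a maximiser $\theta_1>0$, and there $g_z(\theta_1)=f(\theta_1)>1=g_z(0)$. By unimodality there is $s_0\in(0,\theta_1]$ such that $(s-s_0)\{g_z(s)-f(\theta_1)\}\ge0$ on $[0,\theta_1]$. Integrating this inequality gives $F_z(\theta_1)\ge f(\theta_1)$.

(3) Write $\ph(z)F_z(\theta)=2\theta^{-2}\int_0^\theta s\ph(s-z)\,ds$, and fix $\eta\in(0,1)$. For $\theta\le(1-\eta)z$ this is at most $\ph(\eta z)=o(1/z)$. For larger $\theta$ it is at most $2(z+1)/\{(1-\eta)z\}^2$. At $\theta=(1+\eta)z$ it is asymptotic to $2/\{(1+\eta)^2z\}$. Hence $\ph(z)C_\alpha\sim2/z$, and $\ph(z)\sim\alpha z$ finishes the proof.
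\end{proof}

\begin{lemma}\label{lem:majorant}
For $x>0$ and $\delta\ge0$, put $X=x+\delta$. Let $m_{x,\delta}$ be the sum of a unit atom at $0$, the measure $(\lambda+\frac12)\,d\lambda$ on $[0,X]$, and an atom of mass $1+(x+\frac12)R(\delta)$ at $X$. Its score $h_{x,\delta}$ is strictly increasing and satisfies $h_{x,\delta}(u)\ge1/\barPh(u)$ for $u\le x$. Furthermore,
\[
 \int g_z(r\lambda)\,m_{x,\delta}(d\lambda)\le U_\alpha(x,\delta)\qquad(r\ge0).
\]
\end{lemma}

\begin{proof}
We first show that, for all real $u$,
\begin{equation}\label{eq:full}
 \frac1{\barPh(u)}\le1+\int_0^\infty(\lambda+\tfrac12)e^{\lambda u-\lambda^2/2}\,d\lambda
 =2+(u+\tfrac12)\frac{\Phi(u)}{\ph(u)} .
\end{equation}
Let $\nu=\ph/\barPh$ and $k(u)=\nu(u)-u$. Subtracting $1$ and multiplying by $\ph/\Phi$ turns \eqref{eq:full} into $k(u)-\nu(-u)\le1/2$. The left side is odd in $u$, so it suffices to bound its absolute value for $u\ge0$.

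The functions $k(u)$ and $\nu(-u)$ are positive and decreasing, since they are a mean residual life and a reflected hazard rate of the normal law. To three decimals,
\[
\begin{array}{c|ccc}
u&0&3/4&5/4\\\hline
k(u)&0.798&0.579&0.479\\
\nu(-u)&0.798&0.389&0.204
\end{array}
\]
So both functions lie in $[0.38,0.80]$ on $[0,3/4]$, in $[0.20,0.58]$ on $[3/4,5/4]$, and in $[0,0.48]$ on $[5/4,\infty)$. This proves \eqref{eq:full}.

For $u\le x$ we have $X-u\ge\delta$. Substituting $\lambda=X+y$ bounds the part of the integral in \eqref{eq:full} over $(X,\infty)$ by
\[
 e^{Xu-X^2/2}\int_0^\infty(X+\tfrac12+y)e^{-\delta y-y^2/2}\,dy
 =e^{Xu-X^2/2}\big\{1+(x+\tfrac12)R(\delta)\big\}.
\]
Here we used $\int_0^\infty e^{-\delta y-y^2/2}dy=R(\delta)$ and $\int_0^\infty(\delta+y)e^{-\delta y-y^2/2}dy=1$. This proves the domination.

For the last claim, the atom at $0$ contributes $1$. By \eqref{eq:scale} and Lemma~\ref{lem:constants}(2), the continuous part contributes at most $C_\alpha(X^2+X)/2$. At the atom $X$ we use $g_z\le e^{z^2/2}$.
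\end{proof}

\begin{lemma}\label{lem:lower}
In the model \eqref{eq:equi} with $r\in[0,1)$, put $\sigma=\sqrt{1-r^2}$. For $y>0$ and $v\in\R$, let
\begin{equation}\label{eq:M}
 M=\frac{y^2}{\ph(v)}\int_0^1\frac{\xi}{\sigma}\,\ph\Big(\frac{v-ry\xi}{\sigma}\Big)\,d\xi .
\end{equation}
Then, for every $\epsilon\in(0,1)$ and $v'\ge v$,
\[
 \Pbb\{H\ge(1-\epsilon)M\mid V=v'\}\ge1-\frac1{\epsilon^2K\,\barPh(y)M}.
\]
\end{lemma}

\begin{proof}
Since $H$ is nondecreasing in $V$, take $v'=v$. Conditionally on $V=v$, the variables $Y_i=\1\{0<Z_i\le y\}/\barPh(Z_i)$ are i.i.d., and $H\ge K^{-1}\sum_iY_i$. Let $\mu$ be their conditional mean. We have $1/\barPh(u)\ge u/\ph(u)$ for $u>0$. Symmetry of the bivariate normal density gives
\[
 \frac{\ph\{(u-rv)/\sigma\}}{\ph(u)}=\frac{\ph\{(v-ru)/\sigma\}}{\ph(v)} .
\]
Together these yield $\mu\ge M$. The conditional variance of $Y_i$ is at most $\mu/\barPh(y)$, so Chebyshev's inequality applies.
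\end{proof}

\section{Proofs in Section~\ref{sec:onefactor}}

\subsection{Proof of Theorem~\ref{thm:level}}
Let $P_sf(x)=\E f(x+\sqrt s\,G)$. For $0\le t<1$ and $x,\vartheta\in\R^d$, define
\[
 e_\vartheta(t,x)=e^{\langle\vartheta,x\rangle-t|\vartheta|^2/2},\qquad
 p_\vartheta(t,x)=(P_{1-t}\1_A)\big(x+(1-t)\vartheta\big).
\]
These functions are jointly smooth and $0<p_\vartheta<1$. Since $m$ has compact support, we may differentiate under all integrals with respect to $m$. Put
\[
 X=\int e_\vartheta\,I(p_\vartheta)\,m(d\vartheta),\qquad Y=q\,I(p_0).
\]
Both are positive, and the claim is $Y(0,0)\le X(0,0)$.

\medskip\noindent\emph{Step 1: a gradient identity.}
A Gaussian change of mean gives $e_\vartheta p_\vartheta=P_{1-t}\{e_\vartheta(1,\cdot)\1_A\}$. Hence
\begin{equation}\label{eq:heat}
 \int e_\vartheta p_\vartheta\,dm-qp_0=P_{1-t}\{(\Lambda-q)\1_A\}.
\end{equation}
The function $(\Lambda-q)\1_A=\min(\Lambda-q,0)$ is locally Lipschitz. Its gradient is $\1_A\nabla\Lambda$ almost everywhere and grows at most exponentially. The gradient of the right side of \eqref{eq:heat} is therefore
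\[
 P_{1-t}\{\1_A\nabla\Lambda\}=\int\vartheta\,e_\vartheta p_\vartheta\,dm .
\]
The same term arises on the left from differentiating $e_\vartheta$. Cancelling it leaves
\begin{equation}\label{eq:grad}
 \int e_\vartheta\nabla p_\vartheta\,dm=q\,\nabla p_0 .
\end{equation}

\medskip\noindent\emph{Step 2: a differential inequality.}
Let $\cD=\partial_t+\frac12\Delta_x$. We have $\cD e_\vartheta=0$, $\nabla e_\vartheta=\vartheta e_\vartheta$ and $\cD p_\vartheta=-\langle\vartheta,\nabla p_\vartheta\rangle$. Since $I''=-1/I$, it follows that
\[
 \cD\{e_\vartheta I(p_\vartheta)\}=-\frac{e_\vartheta|\nabla p_\vartheta|^2}{2I(p_\vartheta)} .
\]
The case $\vartheta=0$ gives $\cD Y=-q^2|\nabla p_0|^2/(2Y)$. By \eqref{eq:grad} and Cauchy--Schwarz,
\[
 q^2|\nabla p_0|^2\le X\int\frac{e_\vartheta|\nabla p_\vartheta|^2}{I(p_\vartheta)}\,dm=-2X\,\cD X .
\]
Consequently
\begin{equation}\label{eq:sub}
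 \cD(Y-X)\ge\frac{q^2|\nabla p_0|^2}{2}\Big(\frac1X-\frac1Y\Big)\ge0
 \qquad\text{wherever }Y\ge X .
\end{equation}

\medskip\noindent\emph{Step 3: a maximum principle.}
Suppose that $Y(0,0)>X(0,0)$. Let $B$ be a standard Brownian motion in $\R^d$ started at $0$. Let $\tau$ be the first $t<1$ at which $(Y-X)(t,B_t)=0$, with $\tau=1$ if there is none. For $t<1$, put $N_t=(Y-X)(t\wedge\tau,B_{t\wedge\tau})$. Then
\[
 0\le N_t\le q\,I\big(p_0(t,B_t)\big)\le q\,\ph(0).
\]
By It\^o's formula and \eqref{eq:sub}, $N$ is a local submartingale. It is bounded, so it is a submartingale.

The martingale $p_0(t,B_t)=\Pbb(B_1\in A\mid B_s,\ s\le t)$ converges almost surely to $\1_A(B_1)$ as $t\uparrow1$. Since $I$ vanishes at $0$ and $1$,
\[
 0<N_0\le\E N_t\le q\,\E I\big(p_0(t,B_t)\big)\longrightarrow0 .
\]
This contradiction proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:onefactor}}
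It suffices to treat measures supported in some $[0,X]$. Indeed, restricting them to $[0,X]$ can only lower the asserted bound, and the restricted statistics increase to the original one as $X\to\infty$. If all $m_i$ are carried by $\{0\}$, there is nothing to prove.

Otherwise $\Lambda(x)=\sum_ih_i(\langle u_i,x\rangle)$ is convex, real analytic and nonconstant. Thus $\Lambda(G)$ has no atoms. Let $q=q_\alpha(\Lambda(G))$ and $A=\{\Lambda\le q\}$. Then $A$ is convex and $\gamma(A)=\Phi(z)$. Define
\begin{equation}\label{eq:s}
 s_i(\lambda)=z-\Phi^{-1}\big(\gamma(A-\lambda u_i)\big),
 \quad\text{so that}\quad
 \Pbb(G+\lambda u_i\notin A)=\barPh\big(z-s_i(\lambda)\big).
\end{equation}
The function $\Lambda$ has the form required in Theorem~\ref{thm:level}, with $m$ the sum of the images of the $m_i$ under $\lambda\mapsto\lambda u_i$. Dividing \eqref{eq:level} by $I(\gamma(A))=\ph(z)$ gives
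\begin{equation}\label{eq:key}
 q\le\sum_{i=1}^K\int g_z\big(s_i(\lambda)\big)\,m_i(d\lambda).
\end{equation}

Ehrhard's inequality, applied to translates of $A$, shows that $s_i$ is convex on $\R$. Clearly $s_i(0)=0$. The Neyman--Pearson lemma gives $s_i(\lambda)\le\lambda$ for $\lambda\ge0$. Lemma~\ref{lem:chord} therefore supplies $r_i\in[0,1]$ with $g_z(s_i(\lambda))\le g_z(r_i\lambda)$ on $[0,X]$. Inserting this in \eqref{eq:key} proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}
The upper bound is Theorem~\ref{thm:onefactor} with $h_i=w_ih$, together with \eqref{eq:cond}. In the model \eqref{eq:equi}, the conditional strong law gives
\[
 \frac1K\sum_{i=1}^Kh(Z_i)\longrightarrow\int g_V(r\lambda)\,m(d\lambda)\quad\text{almost surely}.
\]
The limit is a continuous function of $V$ that is either constant or strictly increasing. Hence the upper $\alpha$-quantiles converge to its value at $V=z$. \qed

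\section{Proofs in Section~\ref{sec:calibration}}

\subsection{Proof of Theorem~\ref{thm:finite}}
Let $\Lambda=\sum_iw_ih_{x_i,\delta}(Z_i)$. Theorem~\ref{thm:onefactor} and Lemma~\ref{lem:majorant} give
\[
 q_\alpha(\Lambda)\le\sum_iw_iU_\alpha(x_i,\delta)\le t .
\]
If all $Z_i\le x_i$, then $H\le\Lambda$. If some $Z_i>x_i$, then $\Lambda>w_ih_{x_i,\delta}(x_i)\ge w_i/\barPh(x_i)\ge t$. Therefore
\begin{equation}\label{eq:incl}
 \{H>t\}\subset\{\Lambda>t\},
\end{equation}
and $\Pbb(H>t)\le\alpha$. Note that \eqref{eq:incl} uses only the first condition in \eqref{eq:valid}.

For \eqref{eq:allweights}, take $x_i=\sqrt{2\log(t/w_i)}$, which satisfies that first condition. The map $y\mapsto U_\alpha(\sqrt y,\delta)$ is increasing and concave, and $\sum_iw_ix_i^2\le2\log(Kt)$. Jensen's inequality gives the second condition. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Write $L=\log(K/\alpha)$ and fix $\epsilon\in(0,1)$.

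\medskip\noindent\emph{Upper bound.}
Take $t=(1+\epsilon)C_\alpha L$ and $\delta=L^{1/4}$. By Lemma~\ref{lem:constants}(1), $t\le L/\alpha$, so
\[
 x:=\sqrt{2\log(Kt)}\le\sqrt{2L+2\log L}.
\]
The same lemma and $z\le\sqrt{2L}$ give $e^{z^2/2}=O(C_\alpha\sqrt L)$. Also $R(\delta)\le1/\delta$. Hence, with an absolute implied constant,
\[
 U_\alpha(x,\delta)\le C_\alpha\{L+O(L^{3/4})\}.
\]
This is at most $t$ for large $L$, and \eqref{eq:allweights} gives $Q(K,\alpha)\le(1+\epsilon)C_\alpha L$.

\medskip\noindent\emph{Lower bound.}
It remains to show $Q^{\rm eq}\ge(1-o(1))C_\alpha L$ along any sequence with $L\to\infty$. Passing to a subsequence, assume $\alpha\to\alpha_0\in[0,1/2]$. Define $y$ and $v$ by
\[
 \barPh(y)=Le^{-L},\qquad\barPh(v)=(1+\epsilon)\alpha .
\]
Then $y^2\sim2L$ and $K\barPh(y)=\alpha L$. If $r$ is chosen so that $\alpha LM\to\infty$, Lemma~\ref{lem:lower} gives
\[
 \Pbb\{H\ge(1-\epsilon)M\}\ge(1-o(1))\,\barPh(v)>\alpha
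\]
eventually. In that case
\begin{equation}\label{eq:qlower}
 q_\alpha(H)\ge(1-\epsilon)M .
\end{equation}

\emph{Case 1: $\alpha_0>0$.} Let $r$ be any sequence with $ry\to\theta\in[0,\infty)$. Then $\sigma\to1$ and $v\to v_0=\barPh^{-1}\{(1+\epsilon)\alpha_0\}$. By \eqref{eq:M}, $M/L\to F_{v_0}(\theta)>0$, so $\alpha LM\to\infty$. Using \eqref{eq:qlower} and letting $\epsilon\downarrow0$, we obtain
\begin{equation}\label{eq:case1}
 \liminf\frac{q_\alpha(H)}{L}\ge F_{z_0}(\theta),\qquad z_0=\barPh^{-1}(\alpha_0).
\end{equation}
Take $\theta=\theta_{\alpha_0}$ and use the continuity of $C_\alpha$. This also proves the last assertion of the theorem.

\emph{Case 2: $\alpha_0=0$.} Now $v\sim z\to\infty$ and $\ph(v)\sim(1+\epsilon)\alpha z$. Lemma~\ref{lem:constants}(3) gives $C_\alpha L\sim y^2/(\alpha z^2)$. Put $\theta=(1+\epsilon)z$.

On the terms with $y\le\theta$, take $\rho=1$. Then $H=1/p_1$ and
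\[
 q_\alpha(H)=1/\alpha\ge(1-o(1))(1+\epsilon)^{-2}C_\alpha L .
\]
On the terms with $y>\theta$, take $r=\theta/y$ and let $S\sim N(v,\sigma^2)$. Since $\sigma\le1$,
\[
 M=\frac{y^2}{\theta^2\ph(v)}\,\E\big[S\,\1\{0<S<\theta\}\big]
 \sim\frac{y^2z}{\theta^2\ph(v)}\sim\frac{C_\alpha L}{(1+\epsilon)^3}.
\]
Here $\alpha M$ is bounded away from zero, so \eqref{eq:qlower} applies. Letting $\epsilon\downarrow0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:slepian}}
For the lower bound, apply \eqref{eq:case1} with $r=\theta/y$, where $\theta=0$ or $0<\theta<\sqrt{2c}$. These equicorrelated models satisfy $r^2\le\rho_K$ for large $K$, and $F_z$ is continuous.

For the upper bound, take any sequence of admissible matrices. Put
\[
 \bar t=(C_\alpha+1)\log K,\qquad x=\sqrt{2\log(K\bar t)},\qquad
 \Lambda=\frac1K\sum_{i=1}^Kh_{x,0}(Z_i),
\]
and $q=q_\alpha(\Lambda)$. For large $K$ we have $q\le U_\alpha(x,0)\le\bar t$. Thus $\barPh(x)\le1/(Kq)$, and \eqref{eq:incl} gives $q_\alpha(H)\le q$.

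Let $A$ and $s_i$ be as in \eqref{eq:s}. Fix $\eta\in(0,1)$, and set
\[
 \ell=\sqrt{2(1-\eta)\log K},\qquad\kappa=\sqrt{2c(1-\eta)},\qquad
 J=\{i:s_i(\ell)>\kappa+\eta\}.
\]
We claim that $|J|\le\eta K$ for all large $K$. Suppose this fails along a subsequence. Let $W=|J|^{-1}\sum_{i\in J}e^{\ell Z_i-\ell^2/2}$ and $b=e^{\kappa z-\kappa^2/2}$. By \eqref{eq:s} and a change of mean,
\begin{equation}\label{eq:W}
 \barPh(z-\kappa-\eta)<\E[W\1\{G\notin A\}]\le b\alpha+\E(W-b)_+ .
\end{equation}

Kahane's inequality bounds $\E(W-b)_+$ by $\E(W'-b)_+$, where $W'$ is the same average in the model \eqref{eq:equi} with $\rho=\rho_K$. We can write
\[
 W'=e^{\kappa_KV-\kappa_K^2/2}\,\bar\zeta,\qquad\kappa_K=\ell\sqrt{\rho_K}\to\kappa .
\]
Here $\bar\zeta$ is independent of $V$ and averages $|J|$ i.i.d.\ lognormal variables, each of mean one and log-variance at most $\ell^2$. For $1<p<\min\{2,(1-\eta)^{-1}\}$, the von Bahr--Esseen inequality gives
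\[
 \E|\bar\zeta-1|^p\le2^{p+1}(\eta K)^{1-p}K^{p(p-1)(1-\eta)}\longrightarrow0 .
\]
So $W'\to e^{\kappa V-\kappa^2/2}$ in $L^1$. The upper limit of the right side of \eqref{eq:W} is therefore at most
\[
 b\alpha+\E\big(e^{\kappa V-\kappa^2/2}-b\big)_+=\barPh(z-\kappa).
\]
This contradicts \eqref{eq:W} and proves the claim.

For $i\notin J$, apply Lemma~\ref{lem:chord} on $[0,\ell]$ and then \eqref{eq:scale}:
\[
 \int_0^\ell\lambda\,g_z(s_i(\lambda))\,d\lambda\le\tfrac12\ell^2\max_{0\le\theta\le\kappa+\eta}F_z(\theta).
\]
The measure $m_{x,0}$ has total mass $(1+o(1))\log K$. After removing $\lambda\,d\lambda$ on $[0,\ell]$, its remaining mass is $(\eta+o(1))\log K$. On this remainder, and for the indices in $J$, we use $g_z\le e^{z^2/2}$. Then \eqref{eq:key} yields
\[
 \frac q{\log K}\le\max_{0\le\theta\le\sqrt{2c}+\eta}F_z(\theta)+2\eta e^{z^2/2}+o(1).
\]
Let $K\to\infty$ and then $\eta\downarrow0$. \qed

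\section{Proofs in Section~\ref{sec:other}}

\subsection{Proof of Corollary~\ref{cor:scores}}
For each $\eta\in(0,a)$ there is a constant $B$ such that
\[
 (a-\eta)/p-B\le\psi(p)\le(a+\eta)/p+B\qquad(0<p<1).
\]
The statistic therefore lies between $(a-\eta)H-B$ and $(a+\eta)H+B$. The quantiles in Theorems~\ref{thm:sharp} and~\ref{thm:slepian} diverge, so $B$ is negligible. Let $\eta\downarrow0$. \qed

\subsection{Proof of Corollary~\ref{cor:cct}}
Since $\cot(\pi p)\le1/(\pi p)$ on $(0,1)$, we have $T\le H/\pi$. This gives validity and the upper bound.

For the lower bound we use \cite[Proposition~4.5]{Ota26}. It shows that, in the equicorrelated model with $\rho=c/\log K$ and fixed $c>0$,
\[
 \frac T{\log K}\xrightarrow{d}\frac2{\pi c}\int_0^{\sqrt{2c}}s\,e^{-s^2/2}\sinh(Vs)\,ds
 =\frac{F_V(\sqrt{2c})-F_{-V}(\sqrt{2c})}{\pi}.
\]
The limit is continuous and strictly increasing in $V$, so the upper $\alpha$-quantiles converge to its value at $V=z$. Maximising over $c$ gives $C_\alpha^\circ/\pi$. Finally, since $\theta_\alpha\ge z$,
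\[
 C_\alpha-C_\alpha^\circ\le F_{-z}(\theta_\alpha)
 \le\frac2{\theta_\alpha^2}\int_0^\infty se^{-zs}\,ds\le\frac2{z^4}.
 \qquad\qed
\]

\subsection{Proof of Corollary~\ref{cor:two}}
Write $H(Z)$ for the one-sided statistic. Then
\[
 \tfrac12\max\{H(Z),H(-Z)\}\le H^{(2)}\le\tfrac12\{H(Z)+H(-Z)\}.
\]
The right side is a one-sided statistic for the $2K$ jointly Gaussian variables $\pm Z_i$, with weights $w_i/2$. Theorems~\ref{thm:finite} and~\ref{thm:sharp} give validity and the upper bound.

For the lower bound, use the construction in the proof of Theorem~\ref{thm:sharp} at level $\alpha/2$. There $\barPh(v)=(1+\epsilon)\alpha/2<1/2$, so $v>0$. Apply Lemma~\ref{lem:lower} to $H(Z)$ on $\{V\ge v\}$ and to $H(-Z)$ on the disjoint event $\{V\le-v\}$. This gives
\[
 \Pbb\big\{H^{(2)}\ge\tfrac12(1-\epsilon)M\big\}\ge(2-o(1))\,\barPh(v)>\alpha
\]
eventually. On the terms where that construction takes $\rho=1$, we have $q_\alpha(H^{(2)})=1/\alpha=\frac12q_{\alpha/2}(H)$. In both cases we obtain one half of the one-sided lower bound at level $\alpha/2$. Since $\log(2K/\alpha)\sim\log(K/\alpha)$, the claim follows. \qed

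\end{document}
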